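\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\Cyl}{\mathsf{Cyl}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Tj}{\mathcal{T}^{(j)}}
\newcommand{\dH}{d_{\mathcal{H}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}

\title{\bf Cylindric and radial Poisson trees:\\
a short proof of convergence to the Brownian web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place independent Poisson processes of intensities $n_1,n_2,\dots$ on successive circles of a
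cylinder, and join each point to the nearest point of the next circle. Coupier, Marckert and Tran
proved that this forest, observed from higher and higher levels, converges to the cylindric
Brownian web, and deduced a global limit theorem for a radial forest. We give a short,
self-contained proof. The coalescence estimate is obtained by summing one variance inequality
along a bounded martingale. Used twice, it shows that all the paths of the forest quickly merge
with finitely many paths issued from a fixed grid. The proof needs no Skorokhod embedding,
planar model, dual forest, three-path estimate or convergence criterion for webs. It assumes only
that $n_k\to\infty$ and $\sum_k n_k^{-2}=\infty$, which is weaker than the original hypothesis.

\smallskip\noindent
\textbf{Keywords:} Brownian web, Poisson forest, coalescence, martingale, invariance principle.\\
\textbf{AMS classification:} Primary 60F17, 60D05. Secondary 60J65, 60G42.
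\end{abstract}

\section{Introduction}

Start a Brownian motion (BM) from every point of space-time, and let two of them merge when they
meet. The result is the Brownian web, which goes back to Arratia \cite{Arratia} and to T\'oth and
Werner \cite{TW}, and was realized as a random compact set of paths by Fontes et al.\ \cite{FINR}.
Many directed forests converge to it (e.g.\ \cite{DSF,FFW,NRS}, and \cite{SSS} for a survey). For
forests directed towards a point of the plane, the limit theorems of \cite{CV,FVV} are local.

Coupier, Marckert and Tran \cite{CMT} obtained a global statement by working on a cylinder. They
defined the cylindric Brownian web (CBW) and showed that it is the limit of a variant of the
Poisson forest of \cite{CV}. This theorem, \cite[Th.~5.1]{CMT}, is the subject of the present
paper. Its original proof bounds the coalescence time of two paths in an auxiliary planar model,
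by computing the transition law of their distance, dominating it by a second Markov chain, and
embedding that chain in a BM. Couplings carry the estimates back to the cylinder, where a version
of the convergence criterion of \cite{FINR,NRS,SSS} is applied.

We know of no other proof of this theorem, but there are other routes for related models. Norris
and Turner \cite{NT} treat compositions of i.i.d.\ random rotations of a monotone circle map, in
a topology which does not require extra paths to be excluded from the limit. Chen, Li, Procaccia
and Zong \cite{CLPZ} recently gave conditions under which such time-homogeneous flows converge to
the CBW. They exclude extra paths by a multiscale estimate on three paths, related to the Lyapunov
method of \cite{Coll}. One can also exclude them with a dual forest \cite{DSF,SSS}. All these
proofs of convergence to a web go through a characterization of its subsequential limits.

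The proof below rests on two observations.
\begin{itemize}
\item The gap between two paths on the circle is a martingale in $[0,1]$, so its total variance is
at most its initial value $d$. One step of a very small gap has very little variance, but such a
gap is also unlikely to survive the step. We show that the variance controls the probability of
being open \emph{after} the step, whatever the size of the gap. Summing over the steps, the gap
survives a given time with probability at most $Kd$, for a constant $K$.
\item It follows that the paths born before a given time soon occupy at most $K$ positions on
average. Each position then fails to merge with the neighbouring point of a grid of mesh $1/M$
with probability at most $K/M$. So the grid captures all these paths, except with probability
$K^2/M$. This bounds directly the Hausdorff distance from the forest to a finite family of paths.
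\end{itemize}

Section \ref{sec:web} fixes the topology and the limit. In Section \ref{sec:tree} we state the
theorem and prove it, by considering in turn one path, two paths, finitely many paths and all the
paths. Several ingredients are borrowed. The model, the choice of heights and the martingale
property of the gap are in \cite{CMT}, and the description by monotone maps is that of \cite{NT}.
Bounding a coalescence time through a quadratic variation is a familiar idea; the closest
versions combine it with a separate coalescence rate for small gaps \cite{CLPZ,Rates}. The
comparison with independent walks is in the line of \cite{Arratia,FFW,NT}, and the use of paths
as barriers comes from \cite{FINR}. Counting surviving paths by summing over gaps, and then
restarting from the survivors, is due to Newman, Ravishankar and Sun \cite{NRS}, who restart in a
subsequential limit. The simplification comes from the one-step inequality (Lemma \ref{lem:step})
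and from restarting in the discrete forest itself (inequality \eqref{eq:capture}). No result of
\cite{CMT} is used in the proof. References to that paper follow the numbering of its arXiv version.

\section{Cylindric and Radial Limit Webs}\label{sec:web}

\subsection{The space of paths}

Let $\Cyl^+=(\R/\Z)\times\R_+$, and let $\|x\|$ be the distance from $x$ to $\Z$. A path is a pair
$(f,s)$, where $s\in[0,\infty]$ is the starting time and $f:\R_+\to\R/\Z$ is continuous and
constant up to time $s$. Paths form a complete separable metric space for
\begin{equation}\label{eq:metric}
d_O\big((f,s),(f',s')\big)=|\tanh s-\tanh s'|\ \vee\ \sup_{t\ge0}\frac{\|f(t)-f'(t)\|}{1+t}.
\end{equation}
Convergence for $d_O$ means convergence of the starting times and locally uniform convergence of
the functions. We write $\dH\le1$ for the associated Hausdorff distance, and $\mathcal H$ for the
space of non-empty compact sets of paths.

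The weight $1/(1+t)$ is the one in the planar distance of \cite{FINR}. The cylindric formula in
\cite[Section 2.2]{CMT} is printed without it, for paths continuous at $t=+\infty$. Since a BM on
the circle has no limit at infinity, that formula has to be read as \eqref{eq:metric}. The
convergence of paths proved in \cite[Lemma 5.4]{CMT} is also the locally uniform one.

\subsection{The two webs}\label{sec:CBW}

Let $z_i=(x_i,t_i)$, $i\ge1$, enumerate the points of $\Cyl^+$ with rational coordinates, with
$x_i\in[0,1)$. Let $B^i$ be independent real standard BMs, $B^i$ starting from $x_i$ at time $t_i$
and being constant before. Two paths \emph{meet} at time $t$ if both have started by then and
their values at $t$ agree modulo $1$. Define $\W^1,\W^2,\dots$ inductively: $\W^i$ starts at time
$t_i$, follows $B^i$ modulo $1$ until it first meets some $\W^\ell$ with $\ell<i$, and follows this
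$\W^\ell$ afterwards. These are the coalescing BMs modulo $1$. The CBW on the half cylinder is
\[
\W=\text{closure of }\{\W^i,\ i\ge1\}.
\]
It is a.s.\ compact; our proof will show this again.

The CBW of \cite[Th.~2.3]{CMT} is obtained in the same way from the rational points of the whole
cylinder, and $\W$ is its restriction to $\Cyl^+$. Indeed, the paths from rational points with
negative times add nothing to the closure once they are cut at time $0$. Each of them is squeezed
between the paths from two consecutive points $(a/M,0)$ and $((a+1)/M,0)$. By the Markov property
and the maximal inequality, the gap between these two ever exceeds $b>0$ with probability at most
$1/(Mb)$, and $M$ is arbitrary.

The map $\varphi_\star$ sends $(x,t)\in\Cyl^+$ to the point with polar angle $2\pi x$ and radius
$4\pi^2t$. In \cite[Section 2.4]{CMT}, radial paths carry the topology transported by
$\varphi_\star$, and the standard out-radial Brownian web is defined as $\varphi_\star(\W)$.

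\section{Convergence of the Discrete Poisson Tree}\label{sec:tree}

Let $(n_k)_{k\ge1}$ be positive numbers and let $\Xi_k$ be independent Poisson point processes on
$\R/\Z$ with intensities $n_k$. The process $\Xi_k$ is placed at height $h_k$, which we call
\emph{level} $k$. As in \cite{CMT}, the heights are
\begin{equation}\label{eq:heights}
h_k=\sigma_1^2+\dots+\sigma_k^2,\qquad \sigma_k^2=\int_{-1/2}^{1/2}u^2\,n_ke^{-2n_k|u|}\,du .
\end{equation}
The ancestor of $(x,h_{k-1})$ is $(y,h_k)$, where $y$ is the point of $\Xi_k$ nearest to $x$, and
$y=x$ if $\Xi_k$ is empty. Joining successive ancestors by shortest segments gives the
\emph{ancestor line} of a point. The shifted forest $\Tj$ consists of the ancestor lines of all the
points $(x,h_k)$ with $x\in\Xi_k$ and $k\ge j$, translated by $(0,-h_j)$.

As usual, $\Tj$ is identified with its closure. This closure is compact when $h_k\to\infty$:
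finitely many lines start before any time $T$, and the others are within $1/T$ of the compact set
of constant paths with starting time $+\infty$.

\begin{theo}\label{theo:main}
Assume that
\begin{equation}\label{eq:hyp}
n_k\to\infty\qquad\text{and}\qquad\sum_k n_k^{-2}=\infty .
\end{equation}
Then $h_k\to\infty$, and $\Tj$ converges in distribution to $\W$ in $(\mathcal H,\dH)$ as
$j\to\infty$.
\end{theo}

By the definition of the radial web and of its topology, this contains \cite[Cor.~5.2]{CMT}:

\begin{cor}
Under \eqref{eq:hyp}, $\varphi_\star(\Tj)$ converges in distribution to the standard out-radial
Brownian web.
\end{cor}

The hypothesis of \cite[Th.~5.1]{CMT} is that $\sum n_k^{-2}=\infty$ and $\sum e^{-n_kf_k}<\infty$
for some positive sequence $f_k\to0$. It implies \eqref{eq:hyp}. The converse fails, for example
for $n_k=\log(k+1)$.

The theorem is deduced in Section \ref{sec:end} from two facts: finitely many lines converge
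(Proposition \ref{pro:finite}), and finitely many lines approximate the forest
(Proposition \ref{pro:approx}). From now on we assume \eqref{eq:hyp}, and we take $j$ so large that
$n_k\ge16$ for all $k\ge j$. Only such levels are considered.

\subsection{Convergence of one ancestor line}

View $\Xi_k$ as a $1$-periodic subset of $\R$. Let $F_k(x)$ be its point nearest to $x$ (the
right one in case of a tie), with $F_k(x)=x$ if $\Xi_k=\emptyset$. The maps $F_k:\R\to\R$ are
independent and non-decreasing, and $F_k(x+1)=F_k(x)+1$. The line which leaves $x$ at level $k$,
lifted to $\R$, is at level $\ell\ge k$ at the position
\[
F_{k,\ell}(x)=F_\ell\circ\dots\circ F_{k+1}(x).
\]
The displacement $\xi_k(x)=F_k(x)-x$ is stationary in $x$. Its law has an atom $e^{-n_k}$ at $0$
and the density $n_ke^{-2n_k|u|}$ on $[-1/2,1/2]$. So it is centered, with variance $\sigma_k^2$, and
\[
\sigma_k^2\le\frac1{2n_k^2},\qquad \sigma_k^2\sim\frac1{2n_k^2},\qquad
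\E\,\xi_k(x)^4\le\frac3{2n_k^4}.
\]
In particular $\sigma_k\to0$ and $h_k\to\infty$. Let $R_j(t)=\min\{k\ge j:h_k-h_j\ge t\}$. For each
$t\ge0$ we have $h_{R_j(t)}-h_j\to t$ as $j\to\infty$, and therefore
\begin{equation}\label{eq:small}
\sum_{j<k\le R_j(t)}a_k\ \xrightarrow[j\to\infty]{}\ 0\qquad\text{whenever }a_k=o(n_k^{-2}).
\end{equation}

For $z=(x,t)\in\Cyl^+$, let $\gamma^j_z$ be the ancestor line of $(x,h_{R_j(t)})$, translated by
$(0,-h_j)$. We use the invariance principle in the following form \cite[Th.~3.1]{Prokhorov}.
Consider polygonal lines started from $0$, with deterministic break times and independent centered
steps, the variance of each step being its duration. If, for every $t$, the sum of the fourth
moments of the steps begun before time $t$ tends to $0$, then the lines converge in distribution
to a standard BM, locally uniformly. Taking $a_k=\E\,\xi_k(0)^4$ in \eqref{eq:small}, we get:

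\begin{lem}\label{lem:one}
The lift of $\gamma_z^j$ converges in distribution in $\mathcal C(\R_+,\R)$ to a standard BM
started from $x$ at time $t$.
\end{lem}

\subsection{A martingale bound for coalescence}

For $x\in\R$, $d\in[0,1]$ and a level $k$, consider the gap
\begin{equation}\label{eq:gap}
D_i=F_{k,i}(x+d)-F_{k,i}(x),\qquad i\ge k .
\end{equation}
It is a martingale started from $d$, since both lines have centered steps given the past. By
monotonicity and periodicity it stays in $[0,1]$, and it is absorbed at $0$ and at $1$. Let
$G_{k,\ell}$ be the event that none of $\Xi_{k+1},\dots,\Xi_\ell$ is empty.

\begin{pro}\label{pro:coal}
Let $k<\ell$ and $K=1+e^8/(h_\ell-h_k)$.\\
(i) For $x\in\R$ and $d\in[0,1]$, we have
$\P\big(F_{k,\ell}(x)\ne F_{k,\ell}(x+d),\ G_{k,\ell}\big)\le Kd$.\\
(ii) For every finite $S\subset\R/\Z$, the image $F_{k,\ell}(S)\subset\R/\Z$ satisfies
$\E\big[\Card F_{k,\ell}(S)\,\ind_{G_{k,\ell}}\big]\le K$.
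\end{pro}

This follows from an inequality for a single step, proved just afterwards.

\begin{lem}\label{lem:step}
Let $x\in\R$, $d\in[0,1]$ and $D=F_k(x+d)-F_k(x)$. Then
\[
\sigma_k^2\ \P(0<D<1,\ \Xi_k\ne\emptyset)\ \le\ e^8\,\E\big[(D-d)^2\big].
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{pro:coal}]
(i) For $k<i\le\ell$, the event $\{0<D_\ell<1\}\cap G_{k,\ell}$ is contained in
$\{0<D_i<1,\ \Xi_i\neq\emptyset\}$. Apply Lemma \ref{lem:step} at level $i$, conditionally on the
lower levels, and sum over $i$:
\[
(h_\ell-h_k)\,\P(0<D_\ell<1,\ G_{k,\ell})\le e^8\sum_{i=k+1}^{\ell}\E\big[(D_i-D_{i-1})^2\big]
\le e^8\,\E D_\ell^2\le e^8\,\E D_\ell=e^8d .
\]
It remains to add $\P(D_\ell=1)\le\E D_\ell=d$.

(ii) Represent $S$ by $s_1<\dots<s_N$ in $[0,1)$ and put $s_{N+1}=s_1+1$. Then $\Card F_{k,\ell}(S)$
is the number of $a\le N$ such that $F_{k,\ell}(s_a)\ne F_{k,\ell}(s_{a+1})$. Apply (i) to these $N$
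gaps, whose lengths add up to $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
We drop the index $k$. Replacing the pair $(x,x+d)$ by $(x+d,x+1)$ changes $(d,D)$ into
$(1-d,1-D)$. With stationarity, we may thus assume that $x=0$ and $d\le1/2$.

If $\Xi\ne\emptyset$ and $D>0$, then $[0,d]$ contains the midpoint of two consecutive points of $\Xi$.
These midpoints form a stationary process with on average $n$ points per period. Hence
\begin{equation}\label{eq:upper}
\P(0<D<1,\ \Xi\ne\emptyset)\le\min(1,nd).
\end{equation}

We now show that, with comparable probability, the two points jump away from each other. The set
\[
Q=\big\{(u,v)\in[1/n,2/n]^2:\ |u-v|<d\big\}
\]
has area $n^{-2}\big(1-(1-nd)_+^2\big)\ge n^{-2}\min(1,nd)$. For $(u,v)\in Q$, put
$J_{u,v}=(-u,u)\cup(d-v,d+v)$, a set of measure at most $8/n$. Ties having probability zero, we have
$F(0)=-u$ and $F(d)=d+v$ exactly when these two points belong to $\Xi$ and
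$\Xi\cap J_{u,v}=\emptyset$. Since $|u-v|<d$, the set $J_{u,v}$ lies in the interval $(-u,d+v)$, of
length at most $1/2+4/n<1$. So it contains no integer translate of $-u$ or of $d+v$. The Mecke
formula \cite[Th.~4.4]{LP} states that, for measurable $g\ge0$ and with points taken on the circle,
\[
\E\sum_{y\ne y'\in\Xi}g(y,y',\Xi)=n^2\iint\E\,g\big(y,y',\Xi\cup\{y,y'\}\big)\,dy\,dy' .
\]
It gives here
\[
\P\big((-F(0),F(d)-d)\in Q\big)=n^2\iint_Qe^{-n|J_{u,v}|}\,du\,dv\ \ge\ e^{-8}\min(1,nd).
\]
On this event $D-d\ge2/n\ge\sigma$. Thus $\E[(D-d)^2]\ge e^{-8}\sigma^2\min(1,nd)$, and
\eqref{eq:upper} concludes the proof.
\end{proof}

\subsection{Convergence of finitely many ancestor lines}

\begin{pro}\label{pro:finite}
For every $m$, $(\gamma^j_{z_1},\dots,\gamma^j_{z_m})$ converges in distribution to
$(\W^1,\dots,\W^m)$ as $j\to\infty$.
\end{pro}

\begin{proof}
The starting times are deterministic and converge. Write $X^i$ for the lift of $\gamma^j_{z_i}$ and
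$X^i_k$ for its position at level $k$, leaving $j$ implicit.

\step{Step 1: Independent walks.}
Let $r_k=n_k^{-1/2}$ and $\xi_k^*(x)=\xi_k(x)\ind_{\{|\xi_k(x)|<r_k\}}$. This truncated step depends
only on $\Xi_k\cap(x-r_k,x+r_k)$, and differs from $\xi_k(x)$ with probability at most
$e^{-2\sqrt{n_k}}$. By \eqref{eq:small}, for each $i$ and each $s\geq 0$,
\begin{equation}\label{eq:trunc}
\P\big(\text{truncation changes some step of $X^i$ begun during }[0,s]\big)\to0 .
\end{equation}

For $k>R_j(t_i)$, call $i$ \emph{free at step $k$} if $\|X^i_{k-1}-X^\ell_{k-1}\|>2r_k$ for every
$\ell<i$ such that $R_j(t_\ell)\le k-1$. Let $Y^i$ be the polygonal line which starts like $X^i$ and
whose step from level $k-1$ to level $k$ is
\[
\begin{cases}
\xi_k^*(X^i_{k-1})&\text{if $i$ is free at step $k$,}\\
\text{a new copy of $\xi_k^*(0)$, independent of everything else,}&\text{otherwise.}
\end{cases}
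\]
The free indices use disjoint arcs of $\Xi_k$. Hence, given the past, the steps of the $Y^i$ towards
level $k$ are independent copies of $\xi_k^*(0)$. So $Y^1,\dots,Y^m$ are independent, and $Y^i$ has the
law of $X^i$ with its steps truncated. By \eqref{eq:trunc} and Lemma \ref{lem:one}, $(Y^i)_{i\le m}$
converges in distribution to the independent BMs $(B^i)_{i\le m}$.

The family $(X^i,Y^i)_{i\le m}$ is tight, since each coordinate converges. Take a subsequence along
which it converges in distribution, to $(\beta^i,B^i)_{i\le m}$ say. By Skorokhod's representation
theorem, we may assume that the convergence is almost sure.

\step{Step 2: $\beta^i=B^i$ until $\beta^i$ meets a path of lower index.}
Fix a rational $s$, and suppose that $\beta^i$ meets no $\beta^\ell$, $\ell<i$, during $[0,s]$. Then
each $\|\beta^i-\beta^\ell\|$ is bounded away from $0$ on $[t_i\vee t_\ell,s]$. As $r_k\to0$, for large
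$j$ the index $i$ is free at all its steps begun during $[0,s]$. So $X^i=Y^i$ on $[0,s]$ outside the
event in \eqref{eq:trunc}. In the limit, $\beta^i=B^i$ on $[0,s]$ a.s.

\step{Step 3: Two paths which meet stay together.}
Fix $i\neq\ell$ and $0<a<b$. Consider the first level, if any, at which $X^i$ and $X^\ell$ have both
started and $\|X^i-X^\ell\|\le a$. From there on, $\|X^i-X^\ell\|$ is bounded by a gap \eqref{eq:gap}
with $d\le a$. By the maximal inequality for non-negative martingales, the probability that it later
exceeds $b$ is at most $a/b$. If $\beta^i$ and $\beta^\ell$ meet and later satisfy
$\|\beta^i-\beta^\ell\|>b$, then this event occurs for all large $j$. By Fatou's lemma, that has
probability at most $a/b$. Let $a\to0$, then $b\to0$.

\medskip
By Steps 2 and 3 and induction on $i$, the $\beta^i$ modulo $1$ are obtained from the $B^i$ by the rule
of Section \ref{sec:CBW}. Every subsequential limit thus has the law of $(\W^1,\dots,\W^m)$.
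\end{proof}

\subsection{Approximation of the forest by finitely many lines}

Let $\Gamma_m^j=\{\gamma^j_{z_1},\dots,\gamma^j_{z_m}\}$ and
$e_m=\limsup_{j\to\infty}\E\,\dH(\Tj,\Gamma_m^j)$.

\begin{pro}\label{pro:approx}
We have $e_m\to0$ as $m\to\infty$.
\end{pro}

\begin{proof}
Let $z=(x,t)$ and $k=R_j(t)+1$. Unless $\Xi_k$ is empty, deleting the first step of $\gamma_z^j$ gives
a path of $\Tj$, at distance at most $\sigma_k^2\vee|\xi_k(x)|$ from $\gamma^j_z$. So the distance from
$\gamma_z^j$ to $\Tj$ tends to $0$ in probability.

For the other direction, fix an integer $q\ge1$ and put $\eps=1/q$. We shall find a finite set $A$
of rational points such that, for large $j$, with probability at least $1-3\eps$,
\begin{equation}\label{eq:goal}
\text{every line of $\Tj$ is within distance $10\eps$ of some $\gamma_z^j$ with $z\in A$.}
\end{equation}
This property passes to the closure. It gives $e_m\le13\eps$ as soon as $A\subset\{z_1,\dots,z_m\}$,
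which proves the proposition.

We choose below an integer $p\ge3q$, and then an integer $M\ge q$. Put
\[
I=pq,\qquad A=\big\{(a/M,\,i/p):\ 0\le a<M,\ 0\le i\le I+1\big\},\qquad k_i=R_j(i/p),
\]
and write $y^-=\lfloor My\rfloor/M$. For large $j$, we have
$\frac1{2p}\le h_{k_{i+1}}-h_{k_i}\le\frac3{2p}$ for all $i\le I+1$. Moreover, by \eqref{eq:small} with
$a_k=e^{-n_k}$, the event $G=G_{j,k_{I+2}}$ has probability at least $1-\eps$ for large $j$.

\step{Step 1: No line moves fast.}
Let $E_1$ be the event that $|F_{k_i,\ell}(x)-x|<\eps$ for all $0\le i<I$, $k_i\le\ell\le k_{i+3}$ and
$x\in\eps\Z$. By periodicity, it involves only $qI$ lines. By Lemma \ref{lem:one}, for a standard BM $B$
started from $0$,
\[
\limsup_{j\to\infty}\P(E_1^c)\le qI\ \P\Big(\sup_{t\le4/p}|B_t|\ge\eps\Big)\le2pq^2e^{-p/(8q^2)} .
\]
Choose $p$ so that the right side is less than $\eps$. On $E_1$, for every $0\le i<I$,
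\begin{equation}\label{eq:slow}
|F_{k,\ell}(y)-y|\le3\eps\qquad\text{for all }y\in\R\text{ and }k_i\le k\le\ell\le k_{i+3}.
\end{equation}
Indeed, take $x\in\eps\Z$ with $x\le y<x+\eps$. Then $F_{k_i,k}(x-\eps)<y<F_{k_i,k}(x+2\eps)$. Applying
the non-decreasing map $F_{k,\ell}$ gives $x-2\eps<F_{k,\ell}(y)<x+3\eps$.

\step{Step 2: The grid captures every line.}
For $0\le i<I$, let $S_i=F_{k_{i+1},k_{i+2}}(\Xi_{k_{i+1}})$, reduced modulo $1$ to a subset of $[0,1)$.
Let $E_2$ be the event that
\[
F_{k_{i+2},k_{i+3}}(y^-)=F_{k_{i+2},k_{i+3}}(y)\qquad\text{for all }0\le i<I\text{ and }y\in S_i .
\]
Put $K=1+2pe^8$. Condition on the levels up to $k_{i+2}$ and apply Proposition \ref{pro:coal}(i) to each
$y\in S_i$. Then condition on $\Xi_{k_{i+1}}$ and apply Proposition \ref{pro:coal}(ii). This gives
\begin{equation}\label{eq:capture}
\P(E_2^c\cap G)\ \le\ \sum_{i=0}^{I-1}\frac KM\ \E\big[\Card S_i\ \ind_{G_{k_{i+1},k_{i+2}}}\big]
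\ \le\ \frac{IK^2}M .
\end{equation}
Choose $M$ so that the right side is at most $\eps$.

\step{Step 3: Property \eqref{eq:goal} holds on $G\cap E_1\cap E_2$.}
Let $\pi$ be a line of $\Tj$, leaving $x$ at level $k\ge k_0=j$.

Suppose first that $k_i\le k<k_{i+1}$ for some $i<I$. On $G$, the line $\pi$ goes through a point of
$\Xi_{k_{i+1}}$, so $y=F_{k,k_{i+2}}(x)$ belongs to $S_i$ modulo $1$. Let $z=(y^-,(i+2)/p)$, which modulo
$1$ is a point of $A$. On $E_2$, the lines $\pi$ and $\gamma_z^j$ coincide from level $k_{i+3}$ on. Up to
that level, \eqref{eq:slow} shows that $\pi$ stays within $3\eps$ of $x$, that $\gamma_z^j$ stays within
$3\eps$ of $y^-$, and that $|x-y^-|\le3\eps+1/M\le4\eps$. The starting times differ by at most
$3/p\le\eps$. Hence $d_O(\pi,\gamma_z^j)\le10\eps$.

If $k\ge k_I$, take $z=(x^-,q)\in A$. Both lines start at time $q$ or later. On $[0,q]$ they are
constant and at most $1/M$ apart. Since $1-\tanh q\le\eps$ and $1/(1+q)\le\eps$, we get
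$d_O(\pi,\gamma_z^j)\le\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:end}

Let $\W_m=\{\W^1,\dots,\W^m\}$. For $m\le m'$, Proposition \ref{pro:finite} and the triangle inequality give
\[
\E\,\dH(\W_m,\W_{m'})=\lim_{j\to\infty}\E\,\dH(\Gamma_m^j,\Gamma_{m'}^j)\le e_m+e_{m'} .
\]
Letting $m'\to\infty$, by monotone convergence and Proposition \ref{pro:approx}, we obtain
$\E\,\dH(\W_m,\W)\le e_m$. In particular the closed set $\W$ is a.s.\ totally bounded, hence compact.

Now let $\Phi:\mathcal H\to\R$ be $1$-Lipschitz. By Proposition \ref{pro:finite},
$\E\,\Phi(\Gamma_m^j)\to\E\,\Phi(\W_m)$. Therefore, for every $m$,
\[
\limsup_{j\to\infty}\big|\E\,\Phi(\Tj)-\E\,\Phi(\W)\big|\le2e_m .
\]
Since $e_m\to0$, the left side is zero, and $\Tj$ converges in distribution to $\W$. \hfill$\Box$

\begin{rem}[Comparison of the coalescence bounds]
Over a short time $t$, Proposition \ref{pro:coal} gives a bound of order $d/t$, whereas the planar
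estimate \cite[Prop.~5.5]{CMT} has order $d/\sqrt t$. The loss is harmless, because $M$ is chosen after
$p$ in \eqref{eq:capture}. What the proof uses is linearity in $d$ down to $d=0$. This is also the reason
for the event $G_{k,\ell}$: with positive probability all the levels $k+1,\dots,\ell$ are empty, and then
no gap closes, however small it is.
\end{rem}

\end{document}
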